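\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}[definition]{Remark}

\renewcommand{\div}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ei}{\mathcal{E}_{\mathrm{int}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Haus}{\mathcal{H}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\allowdisplaybreaks

\begin{document}

\title[The Verigin problem with vacuum]{The phase-field model for the Verigin problem: vacuum, arbitrary exponents, and no defect measure}
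\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the phase-field approximation of the Verigin problem with phase transition proposed by Kubin and Marveggio. For every dimension $d\ge2$ and pressure exponent $m>1$, we construct weak solutions with no defect measure, an exactly minimizing phase field, and an energy identity. For $m\le 4/3$, the interface thickness $\eps$ must be small and the initial density at most $1/\eps$. We then pass to the limit $\eps\downarrow0$ without a lower bound on the density. The pressures converge strongly, and the phase fields approach characteristic functions that solve the Verigin problem. This gives global $BV$ solutions for all data of finite energy.

\vspace{5pt}
\noindent\textbf{Mathematics Subject Classification (MSC) 2020:} 35R35, 35B25, 49Q22, 76S05, 35D30.
\end{abstract}

\maketitle

\section{Introduction}
The Verigin problem with phase transition concerns two compressible fluids that fill a porous medium and exchange mass across their interface $\Gamma$. The unknowns are the density $\rho$, the velocity $\bu$ and the indicator function $\chi$ of one phase. With the pressure $\pi=\rho^m-\lambda\chi$, where $m>1$ and $\lambda>0$, the equations are
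\[
\partial_t\rho+\div(\rho\bu)=0\ \text{ in }\Omega,\qquad \rho\bu=-\nabla\pi\ \text{ in }\Omega\setminus\Gamma,\qquad [\![\pi]\!]=\sigma H\ \text{ on }\Gamma.
\]
They are complemented by continuity of the chemical potential across $\Gamma$, and by no-flux and right-angle conditions on $\partial\Omega$.

Classical solutions were studied by Pr\"uss and Simonett~\cite{PrussSim}. Kubin, Laux and Marveggio~\cite{KLM} constructed global \emph{relaxed} solutions, for which $0\le\chi\le1$. For $\Omega=\mathbb R^d$, $d\ge3$, they identified $\chi$ with a characteristic function on $\{\rho>0\}$, assuming a uniform Muckenhoupt condition on the approximate densities.

Kubin and Marveggio~\cite{KM} then introduced a diffuse-interface model. With $f(\rho)=\frac{\rho^m}{m-1}$ and $F(s)=\frac14s^2(s-1)^2$, its energy is
\[
\E_\eps(\rho,\varphi)=\Ei(\varphi)+\int_\Omega f(\rho)+\varphi(\lambda-\rho),\qquad
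\Ei(\varphi)=\int_\Omega\frac\eps2|\nabla\varphi|^2+\frac1\eps F(\varphi).
\]
The equations, with Neumann boundary conditions, are
\begin{equation}\label{eq:model}
\begin{cases}
\partial_t\rho+\div(\rho\bu)=0,\qquad \rho\bu=\div\mathbb T_\eps-\nabla(\rho^m-\lambda\varphi),\\
\mathbb T_\eps=\big(\frac\eps2|\nabla\varphi|^2+\frac1\eps F(\varphi)\big)\operatorname{Id}-\eps\nabla\varphi\otimes\nabla\varphi,\\
-\eps\Delta\varphi+\frac1\eps F'(\varphi)+\lambda=\rho.
\end{cases}
\end{equation}
For $m\ge2$ and $d\in\{2,3\}$, the paper~\cite{KM} contains two theorems. The first gives weak solutions in which $\rho^m$ is replaced by a measure $\mu_\eps\ge\rho^m$ and $\varphi$ almost minimizes the energy. The second establishes the sharp-interface limit of solutions that satisfy in addition $\mu_\eps=\rho_\eps^m$ and $\rho_\eps\ge c>0$. A defect measure appears again in the limit. The first theorem provides neither of these two additional hypotheses. We remove both of them, both defect measures, and the restrictions on $d$ and $m$.

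Our first main result (Theorem~\ref{theo:existence}) gives weak solutions of~\eqref{eq:model} for all $d\ge2$ and $m>1$. They have no defect measure, the phase field is an exact minimizer, and the energy is dissipated with equality. The main estimate (Proposition~\ref{prop:key}) uses the monotonicity of $F'$ at infinity to show that diffusion dominates the drift $\nabla\varphi$. For $m<4/3$ and $d\ge3$ the energy is unbounded from below. The same estimate then shows that, for small $\eps$, densities that start below $1/\eps$ never concentrate.

Oscillations of the phase field between minimizers are excluded in~\cite{KM} by the selection procedure of Sch\"atzle~\cite{Schaetzle}. We use instead the chain rule for the minimal phase energy, which is concave in $\rho$. For the quasistationary Caginalp system, the use of global minimizers goes back to Plotnikov and Starovoitov~\cite{PS}, and the chain-rule approach was developed by Rossi and Savar\'e~\cite{RS}.

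Our second main result (Theorem~\ref{theo:sharp}) is the sharp-interface limit in the presence of vacuum. The densities converge strongly in $L^m$, and the phase fields approach $BV$ solutions, which also satisfy the condition on the chemical potential. Combining the two theorems gives global $BV$ solutions with $\chi\in\{0,1\}$ for all data of finite energy (Corollary~\ref{cor}).

Convergence of the interfacial energies is a hypothesis in many related results, for instance~\cite{LuckStur,KroemerLaux,Mellet}. Here it follows from minimality, as in the work of Luckhaus~\cite{Luckhaus} and in~\cite{KLM,KM}. As in~\cite{KM}, compactness of the density comes from the chemical potential, but we localize the potential near each well and away from vacuum. The limiting velocity turns out to be determined by the limiting density alone. Consequently every cluster point of the phase fields at a given time solves the same Young--Laplace law, and a measurable selection, as in~\cite{RS}, replaces compactness in time.

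One question is only partly answered. The limiting interface is unique outside the vacuum. We show that it is unique everywhere if the vacuum is $\Haus^{d-1}$-negligible, or if $d\le3$ and either $\Omega$ is convex or $\lambda$ is large. In the other cases we do not exclude that the phase fields oscillate between solutions whose interfaces differ inside the vacuum.

Section~\ref{sec:existence} contains the existence theory and Section~\ref{sec:sharp} the sharp-interface limit. Appendix~\ref{app} states the results that we quote.

\medskip
\paragraph{\bfseries Notation}
The set $\Omega\subset\mathbb R^d$, $d\ge2$, is bounded, open, connected and smooth, and $Q=\Omega\times(0,T)$. We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$, and $\int$ for integration over $\Omega$. We put $m'=\frac m{m-1}$, $w=f'(\rho)=m'\rho^{m-1}$, and
\begin{gather*}
\K=\Big\{\rho\in L^m(\Omega):\rho\ge0,\ \int\rho=1\Big\},\qquad \V=H^1(\Omega)\cap L^4(\Omega)\cap L^{m'}(\Omega),\\
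\F_\rho(\varphi)=\Ei(\varphi)+\int\varphi(\lambda-\rho),\qquad \G_\eps(\rho)=\inf_{\varphi\in\V}\E_\eps(\rho,\varphi).
\end{gather*}
A vector field $\xi\in C^1(\overline\Omega;\mathbb R^d)$ is \emph{tangential} if $\xi\cdot\nu_\Omega=0$ on $\partial\Omega$. We fix
\[
\gamma=\frac1{2m'},\qquad p>\max\{4dm',4m\},\qquad \vartheta=\frac{m-1}p.
\]
Unless indicated otherwise, the constants $c,C,\eps_0>0$ depend only on $\Omega,m,\lambda,p$. We assume $\eps\le1$; any other upper bound would only change the constants.

\section{Existence of weak solutions to the phase-field model}\label{sec:existence}

\begin{definition}[Weak solution]\label{def:weak}
Let $(\rho_0,\varphi_0)\in\K\times\V$. A weak solution of~\eqref{eq:model} consists of $\rho\in L^m(Q)$, $\varphi\in L^2(0,T;H^1(\Omega))\cap L^4(Q)$ and $\bu$ with $\sqrt\rho\,\bu\in L^2(Q)$, such that the following hold.
\begin{itemize}
\item[i)] For all $\eta\in C_c^\infty(\overline\Omega\times[0,T))$,
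\begin{equation}\label{eq:transport}
-\int_Q\rho(\partial_t\eta+\bu\cdot\nabla\eta)=\int\rho_0\,\eta(\cdot,0).
\end{equation}
\item[ii)] At almost every time, $(\rho,\varphi)\in\K\times\V$ and
\begin{gather}
-\eps\Delta\varphi+\tfrac1\eps F'(\varphi)+\lambda=\rho,\quad\partial_\nu\varphi=0\quad\text{weakly},\label{eq:AC}\\
-\int\rho\bu\cdot\xi=\int\mathbb T_\eps:\nabla\xi-(\rho^m-\lambda\varphi)\div\xi\quad\text{for all tangential }\xi,\label{eq:stress}\\
\rho^m\in W^{1,1}(\Omega),\qquad\nabla\rho^m=\rho(\nabla\varphi-\bu).\label{eq:Darcy}
\end{gather}
\item[iii)] For almost every $t$, $\ \E_\eps(\rho(t),\varphi(t))+\int_0^t\!\int\rho|\bu|^2\le\E_\eps(\rho_0,\varphi_0)$.
\end{itemize}
\end{definition}

\begin{remark}\label{rk:equiv}
If $\rho\in L^2(\Omega)$, then \eqref{eq:stress} and \eqref{eq:Darcy} are equivalent. Indeed, Lemma~\ref{lem:elliptic} below gives $\varphi\in H^2(\Omega)$ and $F'(\varphi)\in L^2(\Omega)$. Hence $\div\mathbb T_\eps=(\rho-\lambda)\nabla\varphi$ and $\mathbb T_\eps\nu_\Omega\cdot\xi=0$ on $\partial\Omega$, and one integrates by parts. So for $m\ge2$, Definition~\ref{def:weak} is the definition of~\cite{KM} with $\mu_\eps=\rho^m$.
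\end{remark}

\begin{theorem}[Existence of weak solutions]\label{theo:existence}
Let $d\ge2$, $m>1$ and $\rho_0\in\K$. If $m\le4/3$, assume also that $\|\rho_0\|_m\le M$, $\rho_0\le1/\eps$ and $\eps\le\eps_0(M)$. Then there is a triple $(\rho,\varphi,\bu)$ that is a weak solution for every $\varphi_0\in\V$ and has the following properties.
\begin{itemize}
\item[(i)] For almost every $t$, $\varphi(t)$ minimizes $\F_{\rho(t)}$ on $\V$.
\item[(ii)] For every $t$, $\ \G_\eps(\rho(t))+\int_0^t\!\int\rho|\bu|^2=\G_\eps(\rho_0)$.
\item[(iii)] For every $\tau>0$, $\rho\in L^\infty(\tau,T;L^p(\Omega))$ and $\varphi\in L^\infty(\tau,T;W^{2,p}(\Omega))$.
\item[(iv)] If $m\le4/3$, then $\|\varphi\|_{L^\infty(Q)}\le\eps^{-\gamma}$.
\end{itemize}
\end{theorem}

\begin{remark}
For $d\ge3$ and $m<4/3$ one has $\inf\E_\eps=-\infty$, so the energy alone gives no a priori bound. To see this, let $0\in\Omega$, let $\eta$ be a smooth probability density with compact support, and take $\rho=r^{-d}\eta(\cdot/r)$ and $\varphi=sr^{-d/3}\eta(\cdot/r)$. Then $\E_\eps(\rho,\varphi)\le\big(C(\eps)(s^2+s^4)-cs+o(1)\big)r^{-d/3}$ as $r\downarrow0$, and $s>0$ can be chosen small.
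\end{remark}

\subsection{Estimates for the phase field}

\begin{lemma}\label{lem:elliptic}
Let $0\le\rho\in L^1(\Omega)$ and let $\varphi\in H^1(\Omega)\cap L^4(\Omega)$ solve~\eqref{eq:AC}. Then $\varphi\ge-2\lambda\eps$. If $\rho\in L^s(\Omega)$ with $2\le s<\infty$, then
\[
\|F'(\varphi)\|_s+\|\varphi\|_s+\eps^2\|\varphi\|_{W^{2,s}}\le C_s(1+\eps\|\rho\|_s).
\]
Moreover $\|\varphi\|_\infty\le C\eps^{-d/p}(1+\eps\|\rho\|_p)$.
\end{lemma}
\begin{proof}
For $r<-2\lambda\eps$ we have $F'(r)\le r/2<-\lambda\eps$. Testing with $\min\{(\varphi+2\lambda\eps)_-,1\}$ therefore gives the lower bound. Next test with $\min\{|\varphi|,k\}^{3(s-1)}\operatorname{sign}\varphi$, use $F'(r)\operatorname{sign}r\ge\frac12|r|^3-C$, and let $k\to\infty$. This gives $\|\varphi^3\|_s\le C_s(1+\eps\|\rho\|_s)$. The equation then bounds $\eps^2\Delta\varphi$, and we apply the $W^{2,s}$ estimate for the Neumann problem. Finally, $\|\varphi\|_\infty\le C\|\varphi\|_{W^{2,p}}^{d/2p}\|\varphi\|_p^{1-d/2p}$.
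\end{proof}

\begin{lemma}\label{lem:coercive}
Let $(\rho,\varphi)\in\K\times\V$, and assume that $m\ge4/3$ or $\|\varphi\|_\infty\le\eps^{-\gamma}$. Then
\begin{equation}\label{eq:tail}
\int_{\{|\varphi|>2\}}|\varphi|^4+|\varphi|^{m'}\le C\eps^{1/2}\Ei(\varphi).
\end{equation}
If moreover $m>4/3$ or $\eps\le\eps_0$, then $\Ei(\varphi)+\int f(\rho)\le2\E_\eps(\rho,\varphi)+C$.
\end{lemma}
\begin{proof}
On $\{|\varphi|>2\}$ we have $|\varphi|^{m'}\le\eps^{-1/2}|\varphi|^4\le C\eps^{-1/2}F(\varphi)$, which gives~\eqref{eq:tail}. By Young's inequality, $\int|\varphi|(\rho+\lambda)\le\frac12\int f(\rho)+C\int|\varphi|^{m'}+C$. The term $C\int|\varphi|^{m'}$ is at most $\frac12\Ei(\varphi)+C$, either because $m'<4$ or by~\eqref{eq:tail}.
\end{proof}

For $r\ge m$ we introduce
\[
X_r=-\int\rho^r\Delta\varphi,\qquad Y_r=rm\int\rho^{r+m-3}|\nabla\rho|^2,\qquad Z_r=\frac rm\int\rho^{r+1-m}|\nabla\varphi|^2.
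\]
For smooth positive $\rho$ and $\partial_\nu\varphi=0$, an integration by parts gives $X_r\le\frac12(Y_r+Z_r)$. The next result bounds $Z_p$ by $X_p$ in return.

\begin{proposition}\label{prop:key}
Let $0\le\rho\in L^\infty(\Omega)$ and let $\varphi\in H^1(\Omega)\cap L^4(\Omega)$ solve~\eqref{eq:AC}. If $m\le4/3$, assume that $\eps\le\eps_0$ and $\|\varphi\|_\infty\le\eps^{-\gamma}$. Then
\[
Z_p\le\tfrac14X_p+C_*(1+\Ei(\varphi)),
\]
where $C_*=C(\eps)$ if $m>4/3$, and $C_*=C\eps^{-p-2}$ if $m\le4/3$.
\end{proposition}
\begin{proof}
By Lemma~\ref{lem:elliptic}, $\varphi\in W^{2,s}(\Omega)$ for all $s<\infty$, and $\psi:=\varphi+1+2\lambda\ge1$. The function $\beta:=\lambda+F'(\varphi)/\eps$ satisfies $-C/\eps\le\beta\le C\psi^3/\eps$ and $-\eps\Delta\varphi=\rho-\beta$. Put
\[
A=\int|\Delta\varphi|^{p+1},\qquad B_s=\int\psi^s|\nabla\varphi|^2,\qquad\Xi=\eps^pA+\eps^{-p}B_{3p-1}.
\]

\emph{Step 1 (Lower bound on $X_p$).} We write
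\[
X_p=\frac1\eps\int(\rho^p-\beta_+^p)(\rho-\beta)+\int\nabla\beta_+^p\cdot\nabla\varphi.
\]
The first integrand is at least $|\rho-\beta_+|^{p+1}\ge c|\eps\Delta\varphi|^{p+1}-C\eps^{-p-1}$. The second integrand is at least $c\eps^{-p}\psi^{3p-1}|\nabla\varphi|^2$ on $\{\varphi\ge2\}$, and at least $-C\eps^{-p}|\nabla\varphi|^2$ elsewhere. Since $B_0\le2\Ei(\varphi)/\eps$, we get
\begin{equation}\label{eq:Xlower}
\Xi\le C_1X_p+C\eps^{-p-2}(1+\Ei(\varphi)).
\end{equation}

\emph{Step 2 (Interpolation).} Let $r=\frac{2(p+1)}m$, $a=\frac p{m-1}-1\geq3$ and $I=\int|\nabla\varphi|^r$. Note that $r-2-\frac2a=r\big(1-\frac1{p+1}-\frac1a\big)>0$. We integrate by parts and use H\"older's inequality, together with the Neumann estimate $\|\nabla^2\varphi\|_{p+1}\le C\|\Delta\varphi\|_{p+1}$:
\begin{align*}
I&=-\int\psi\div(|\nabla\varphi|^{r-2}\nabla\varphi)\le C\int|\nabla^2\varphi|\,\big(\psi^a|\nabla\varphi|^2\big)^{\frac1a}|\nabla\varphi|^{r-2-\frac2a}\\
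&\le CA^{\frac1{p+1}}B_a^{\frac1a}I^{1-\frac1{p+1}-\frac1a}.
\end{align*}
Thus $I\le CA^{\frac a{a+p+1}}B_a^{\frac{p+1}{a+p+1}}$. As $a+p+1=m/\vartheta$, it follows that
\[
\int|\Delta\varphi|^{p+1-m}|\nabla\varphi|^2\le A^{1-\frac m{p+1}}I^{\frac m{p+1}}\le CA^{1-\vartheta}B_a^\vartheta.
\]
Since $\rho\le C\psi^3/\eps+\eps|\Delta\varphi|$, we obtain
\begin{equation}\label{eq:Zupper}
Z_p\le C\eps^{m-1}\Big(\eps^{-p}B_{3(p+1-m)}+(\eps^pA)^{1-\vartheta}(\eps^{-p}B_a)^\vartheta\Big).
\end{equation}

\emph{Step 3 (Absorption).} Let $m>4/3$. Both $3(p+1-m)$ and $a$ are then smaller than $3p-1$. So both $B$-terms in~\eqref{eq:Zupper} are at most $\delta B_{3p-1}+C_\delta B_0$, for any $\delta>0$. Young's inequality gives $Z_p\le\Xi/(4C_1)+C(\eps)B_0$.

Let $m\le4/3$ and $L=\sup\psi\le C\eps^{-\gamma}$. Then
\[
B_{3(p+1-m)}\le L^{4-3m}B_{3p-1},\qquad B_a^\vartheta\le L^{4-3m}B_{3p-1}^\vartheta.
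\]
Since $\gamma(4-3m)\le\frac{m-1}2$, we get $Z_p\le C\eps^{(m-1)/2}\,\Xi\le\Xi/(4C_1)$ for small $\eps$. In both cases~\eqref{eq:Xlower} completes the proof.
\end{proof}

\subsection{Minimization problem and discrete flow}
We alternate between minimizing in $\varphi$ and evolving $\rho$ with $\varphi$ frozen. The time steps are adaptive.

Let $0<h\le1$ and $\rho_0^h=e^{h\Delta}\rho_0$, where $e^{h\Delta}$ is the Neumann heat semigroup. Then $\rho_0^h\in\K$ is smooth and positive, none of its $L^s$ norms exceeds that of $\rho_0$, and $\rho_0^h\to\rho_0$ in $L^m(\Omega)$. As $\G_\eps$ is an infimum of continuous functions on $\K$,
\begin{equation}\label{eq:initial}
\limsup_{h\to0}\G_\eps(\rho_0^h)\le\G_\eps(\rho_0),\qquad\G_\eps(\rho_0^h)\le\E_\eps(\rho_0^h,0)\le\int f(\rho_0).
\end{equation}

Set $t_0=0$ and $\rho^h(0)=\rho_0^h$. Given $\rho^h(t_n)$, choose a minimizer $\varphi_n$ of $\F_{\rho^h(t_n)}$. For $t\geq t_n$ solve
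\begin{equation}\label{eq:frozen}
\partial_t\rho^h=\Delta(\rho^h)^m-\div(\rho^h\nabla\varphi_n),\qquad\partial_\nu\rho^h=0.
\end{equation}
By comparison with constant multiples of $\exp(\pm\|\Delta\varphi_n\|_\infty t)$, this equation is uniformly parabolic on bounded time intervals. It therefore has a global positive classical solution~\cite[Chapter~V]{LSU}. Let $X_r(t),Y_r(t),Z_r(t)$ be evaluated at $(\rho^h(t),\varphi_n)$. We define $t_{n+1}$ as the first time at which
\begin{equation}\label{eq:stop}
(t-t_n)+\|\rho^h(t)-\rho^h(t_n)\|_p+|X_p(t)-X_p(t_n)|+|Z_p(t)-Z_p(t_n)|=h.
\end{equation}
On $[t_n,t_{n+1})$ we put $\varphi^h=\varphi_n$, $\tilde\rho^h=\rho^h(t_n)$, $\bu^h=\nabla(\varphi^h-f'(\rho^h))$ and $\bj^h=\rho^h\bu^h$.

The energy decreases at rate $\int\rho^h|\bu^h|^2$ between the times $t_n$, and does not increase at these times. Hence
\begin{equation}\label{eq:discenergy}
\E_\eps(\rho^h(t),\varphi^h(t))+\int_0^t\!\!\int\rho^h|\bu^h|^2\le\G_\eps(\rho_0^h).
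\end{equation}
Testing~\eqref{eq:frozen} with $(\rho^h)^{r-1}$ gives
\begin{equation}\label{eq:Lr}
\frac1{r-1}\ddt\int(\rho^h)^r=X_r-Y_r\le\frac12(Z_r-Y_r).
\end{equation}
From now on $\mathbb H=(H^1(\Omega))'$.

\begin{lemma}\label{lem:scheme}
Under the hypotheses of Theorem~\ref{theo:existence}, $t_n\to\infty$. Moreover, with $C$ independent of $h$ and $t$,
\[
\Ei(\varphi^h(t))+\int\rho^h(t)^m\le C,\qquad\int\rho^h(t)^p\le C(1+t^{-1/\vartheta}).
\]
If $m\le4/3$, then $\|\rho^h(t)\|_p\le\eps^{-1-\gamma/2}$.
\end{lemma}
\begin{proof}
\emph{Step 1 (Bounds).} If $m\le4/3$, we argue by induction and assume $\|\rho^h(t_n)\|_p\le\eps^{-1-\gamma/2}$, which holds for $n=0$ and small $\eps$. Since $d/p<\gamma/2$, Lemma~\ref{lem:elliptic} then gives $\|\varphi_n\|_\infty\le\eps^{-\gamma}$ for small $\eps$.

In all cases, Lemma~\ref{lem:coercive}, \eqref{eq:initial} and~\eqref{eq:discenergy} bound $\Ei(\varphi_n)+\int(\rho^h)^m$ on $[t_n,t_{n+1}]$ in terms of $\|\rho_0\|_m$. By Proposition~\ref{prop:key} and~\eqref{eq:stop}, we have $Z_p\le\frac14X_p+R$ on this interval. Here $R\geq1$ is independent of $n$ and $h$, and $R=C(M)\eps^{-p-2}$ if $m\le4/3$. Together with $X_p\le\frac12(Y_p+Z_p)$, this gives $X_p\le\frac47(Y_p+R)$.

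Let $y=\int(\rho^h)^p$. As $\int\rho^h=1$, Poincar\'e's inequality for $(\rho^h)^{(p+m-1)/2}$ gives $y^{1+\vartheta}\le C(Y_p+1)$. So the identity in~\eqref{eq:Lr} implies
\[
y'+cy^{1+\vartheta}\le CR\quad\text{on }[0,t_{n+1}].
\]
Consequently $y(t)\le C(R+t^{-1/\vartheta})$ and $y(t)\le\max\{y(0),CR\}$. If $m\le4/3$, then $y(0)\le C\eps^{-p}$. Therefore $\|\rho^h(t)\|_p\le C(M)\eps^{-1-2/p}\le\eps^{-1-\gamma/2}$ for $\eps\le\eps_0(M)$, because $2/p<\gamma/2$. This closes the induction.

\emph{Step 2 (No accumulation).} Fix $h$ and suppose that $t_n\uparrow t^*<\infty$. As $y$ is bounded, $\varphi_n$ is bounded in $W^{2,p}(\Omega)\subset C^1(\overline\Omega)$. By~\eqref{eq:Lr} and Gronwall's lemma, $\rho^h$ is bounded on $[0,t^*)$ in every $L^r(\Omega)$ with $r<\infty$. The case $r=m+1$ also gives $(\rho^h)^m\in L^2(0,t^*;H^1(\Omega))$, whence $\rho^h\in H^1(0,t^*;\mathbb H)$.

So $\rho^h$ extends to a weakly continuous curve $[0,t^*]\to L^{m+1}(\Omega)$, whose norm is continuous by (T1) in Appendix~\ref{app}. The curve is thus strongly continuous, and by interpolation it is so in every $L^r(\Omega)$. Then the left-hand side of~\eqref{eq:stop} at $t=t_{n+1}$ tends to zero, a contradiction.
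\end{proof}

\subsection{Compactness}
We pass to subsequences without relabelling. By~\eqref{eq:discenergy} and Lemma~\ref{lem:scheme}, $\bj^h$ is bounded in $L^2(0,T;L^{2m/(m+1)}(\Omega))$. Hence we may assume that $\bj^h\rightharpoonup\bj$ in this space, that $\rho^h(t)\rightharpoonup\rho(t)$ in $L^m(\Omega)$ for every $t$, and that $\varphi^h\rightharpoonup\bar\varphi$ in $L^2(0,T;H^1(\Omega))$.

Fix $\tau>0$ and let $Q_\tau=\Omega\times(\tau,T)$. By Lemmas~\ref{lem:elliptic} and~\ref{lem:scheme}, $\varphi^h$ is bounded in $L^\infty(\tau,T;W^{2,p}(\Omega))$. By~\eqref{eq:Lr} with $r=m+1$, $(\rho^h)^m$ is bounded in $L^2(\tau,T;H^1(\Omega))$, and so $\rho^h$ is bounded in $H^1(\tau,T;\mathbb H)$. It follows that $\rho^h$ and $\tilde\rho^h$ converge to $\rho$ in $\mathbb H$, uniformly on $[\tau,T]$. Since
\[
\int_{Q_\tau}|\rho^h-\rho^{h'}|^{m+1}\le\int_{Q_\tau}(\rho^h-\rho^{h'})\big((\rho^h)^m-(\rho^{h'})^m\big)\to0\quad\text{as }h,h'\to0,
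\]
we have $\rho^h\to\rho$ in $L^{m+1}(Q_\tau)$. In particular $\bj=\rho\nabla\bar\varphi-\nabla\rho^m$.

It remains to replace the weak limit $\bar\varphi$ by a minimizer. For $\ell\in\mathbb H$ let
\[
\J(\ell)=\sup_{\varphi\in H^1\cap L^4}\Big\{\langle\ell,\varphi\rangle-\Ei(\varphi)-\lambda\int\varphi\Big\}.
\]
This function is convex, finite and lower semicontinuous, hence continuous. For $\rho\in\K\cap L^p(\Omega)$ we have $\G_\eps(\rho)=\int f(\rho)-\J(\rho)$, and the minimizers of $\F_\rho$ belong to $\partial\J(\rho)$.

\begin{proposition}\label{prop:selection}
There is a measurable $\varphi:(0,T)\to H^1(\Omega)$ such that, for almost every $t$, $\varphi(t)$ minimizes $\F_{\rho(t)}$ and $\rho(t)\nabla\varphi(t)=\rho(t)\nabla\bar\varphi(t)$.
\end{proposition}
\begin{proof}
We have $\varphi^h(t)\in\partial\J(\tilde\rho^h(t))$. Integrating the subgradient inequality over arbitrary sets of times and letting $h\to0$, we get $\bar\varphi(t)\in\partial\J(\rho(t))$ for almost every $t$. So by (T1),
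\[
\J(\rho(T))-\J(\rho(\tau))=\int_{Q_\tau}\bj\cdot\nabla\bar\varphi.
\]
The function $t\mapsto-\F_{\rho^h(t)}(\varphi^h(t))$ has derivative $\int\bj^h\cdot\nabla\varphi^h$ between the times $t_n$, and its jumps are nonnegative. It equals $\J(\tilde\rho^h)+\int\varphi^h(\rho^h-\tilde\rho^h)$, and so converges to $\J(\rho(t))$ for $t>0$. Therefore
\[
\limsup_{h\to0}\int_{Q_\tau}\bj^h\cdot\nabla\varphi^h\le\int_{Q_\tau}\bj\cdot\nabla\bar\varphi.
\]
Now $\int\bj^h\cdot\nabla\varphi^h=\int\rho^h|\nabla\varphi^h|^2+\int(\rho^h)^m\Delta\varphi^h$, and similarly for the limit. The last term converges after integration in time, because $(\rho^h)^m\to\rho^m$ in $L^{(m+1)/m}(Q_\tau)$ and $\Delta\varphi^h\rightharpoonup\Delta\bar\varphi$ in $L^{m+1}(Q_\tau)$. Hence $\limsup\int_{Q_\tau}\rho^h|\nabla\varphi^h|^2\le\int_{Q_\tau}\rho|\nabla\bar\varphi|^2$. The weak convergence $\sqrt{\rho^h}\nabla\varphi^h\rightharpoonup\sqrt\rho\nabla\bar\varphi$ in $L^2(Q_\tau)$ is therefore strong.

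Along a diagonal subsequence, for almost every $t\in(0,T)$, both $\rho^h(t)\to\rho(t)$ and $\sqrt{\rho^h}\nabla\varphi^h(t)\to\sqrt\rho\nabla\bar\varphi(t)$ in $L^2(\Omega)$. For such $t$, the sequence $\varphi^h(t)$ has a cluster point in $C^1(\overline\Omega)$, and this cluster point has the two required properties. They define a measurable subset of $(0,T)\times H^1(\Omega)$, so (T3) gives a measurable selection.
\end{proof}

\subsection{Convergence to the continuous phase-field problem}
\begin{proof}[Proof of Theorem~\ref{theo:existence}]
Take $\varphi$ from Proposition~\ref{prop:selection}. Put $\bu=\bj/\rho$ on $\{\rho>0\}$ and $\bu=0$ elsewhere. Then \eqref{eq:transport}, \eqref{eq:AC}, \eqref{eq:Darcy} and (i) hold. Remark~\ref{rk:equiv} gives~\eqref{eq:stress}, and Lemmas~\ref{lem:elliptic} and~\ref{lem:scheme} give (iii) and (iv).

The functionals $\int f(\rho)$ and $\int|\bj|^2/\rho$ are weakly lower semicontinuous, and $\J$ is continuous. So \eqref{eq:initial} and~\eqref{eq:discenergy} give the inequality ``$\le$'' in (ii). With Lemma~\ref{lem:coercive}, this bounds $\varphi$ in $L^\infty(0,T;H^1\cap L^4)$. Hence $(\rho,\varphi,\bu)$ is a weak solution.

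For equality in (ii), let $f_\delta(0)=0$ and $f_\delta'=\max\{f',\delta\}$. Then $f'_\delta(\rho)$ is a Lipschitz function of $\rho^m$, and by~\eqref{eq:Darcy} its gradient is $1_{\{w>\delta\}}(\nabla\varphi-\bu)$. On $[\tau,T]$, (T1) gives
\[
\ddt\int f_\delta(\rho)=\int_{\{w>\delta\}}\rho\bu\cdot(\nabla\varphi-\bu),\qquad\ddt\J(\rho)=\int\rho\bu\cdot\nabla\varphi.
\]
Integrating and letting $\delta\downarrow0$, we find $\G_\eps(\rho(t))+\int_\tau^t\!\int\rho|\bu|^2=\G_\eps(\rho(\tau))$.

As $\tau\downarrow0$, we have $\rho(\tau)\rightharpoonup\rho_0$ in $L^m(\Omega)$. The minimizers $\varphi(\tau)$ are bounded in $H^1\cap L^4$, and also in $L^\infty$ if $m\le4/3$. They are thus precompact in $L^{m'}(\Omega)$. Hence $\liminf\G_\eps(\rho(\tau))\ge\G_\eps(\rho_0)$, which proves (ii).
\end{proof}

\section{The sharp-interface limit}\label{sec:sharp}
Let $\sigma=\int_0^1\sqrt{2F}$. For $\rho\in\K$ and $\chi\in BV(\Omega;\{0,1\})$, set
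\[
\E(\rho,\chi)=\sigma|\nabla\chi|(\Omega)+\int f(\rho)+\chi(\lambda-\rho),\qquad\nu=-\frac{\mathrm d\nabla\chi}{\mathrm d|\nabla\chi|}.
\]
The \emph{vacuum} $\mathcal N(\rho)$ is the set of points of $\Omega$ at which $\rho$ has approximate limit $0$. We denote by $\mathcal B$ the class of functions $b\in C^1(\mathbb R)$ such that $b$ and $b'$ are bounded and $b=0$ on $(-\infty,a]$ for some $a>0$.

\begin{definition}[$BV$ solution]\label{def:BV}
Let $\rho\in\K$ and $\sqrt\rho\,\bu\in L^2(\Omega)$. A function $\chi\in BV(\Omega;\{0,1\})$ is \emph{admissible} for $(\rho,\bu)$ if:
\begin{itemize}
\item[(A1)] $\chi$ minimizes $\E(\rho,\cdot)$;
\item[(A2)] for all tangential $\xi$,
\[
-\int\rho\bu\cdot\xi=\sigma\int(\div\xi-\nu\cdot\nabla\xi\,\nu)\,\mathrm d|\nabla\chi|-\int(\rho^m-\lambda\chi)\div\xi;
\]
\item[(A3)] for all $b\in\mathcal B$, $b(w)\in BV(\Omega)$ and $|\nabla b(w)+b'(w)\bu\,\mathcal L^d|\le C_b|\nabla\chi|$;
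\item[(A4)] $(w-\chi-a)_+\in H^1(\Omega)$ for all $a>0$, and $(w-\chi-1)_+^{(m'+1)/2}\in H^1(\Omega)$.
\end{itemize}
A \emph{$BV$ solution} of the Verigin problem with data $(\rho_0,\chi_0)$ consists of $\rho\in L^\infty(0,T;L^m(\Omega))$, $\chi\in L^\infty(0,T;BV(\Omega;\{0,1\}))$ and $\bu$ with $\sqrt\rho\,\bu\in L^2(Q)$. We require~\eqref{eq:transport} and, for almost every $t$, that $\chi(t)$ is admissible for $(\rho(t),\bu(t))$ and
\begin{equation}\label{eq:sharpenergy}
\E(\rho(t),\chi(t))+\int_0^t\!\!\int\rho|\bu|^2\le\E(\rho_0,\chi_0).
\end{equation}
\end{definition}

Conditions \eqref{eq:transport}, (A2) and~\eqref{eq:sharpenergy} form the solution concept of~\cite{KM}, with no defect measure. Condition (A3) is Darcy's law in the bulk. Condition (A4) says that the positive part of the chemical potential $w-\chi$ does not jump. We measure the failure of minimality by
\[
\delta_\eps(\rho,\varphi)=\sup\big\{(\F_\rho(\varphi)-\F_\rho(\eta))_+:\eta\in H^1(\Omega;[0,1])\big\}.
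\]

\begin{theorem}[Sharp-interface limit]\label{theo:sharp}
Let $d\ge2$, $m>1$, $\rho_0\in\K$, $\chi_0\in BV(\Omega;\{0,1\})$ and $\eps_k\downarrow0$. Let $(\rho_k,\varphi_k,\bu_k)$ be weak solutions of~\eqref{eq:model} with $\eps=\eps_k$ and data $(\rho_{0,k},\varphi_{0,k})$. Assume that
\begin{gather}
\rho_{0,k}\rightharpoonup\rho_0\text{ in }L^m(\Omega),\qquad\limsup_k\E_{\eps_k}(\rho_{0,k},\varphi_{0,k})\le\E(\rho_0,\chi_0),\label{eq:data}\\
\int_0^T\delta_{\eps_k}(\rho_k(t),\varphi_k(t))\,\mathrm dt\to0.\label{eq:almost}
\end{gather}
If $m<4/3$, assume also $\|\varphi_k\|_{L^\infty(Q)}\le\eps_k^{-\gamma}$. Then, along a subsequence, there are $\rho$, $\bu$ and $\chi_k$ with the following properties.
\begin{itemize}
\item[(i)] $\rho_k\to\rho$ strongly in $L^m(Q)$.
\item[(ii)] $\rho_k\bu_k\rightharpoonup\rho\bu$ in $L^1(Q)$, and $\sqrt{\rho_k}\,\bu_k\rightharpoonup\sqrt\rho\,\bu$ in $L^2(\{\rho>0\})$.
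\item[(iii)] Every triple $(\rho,\chi_k,\bu)$ is a $BV$ solution with data $(\rho_0,\chi_0)$, and $\varphi_k-\chi_k\to0$ in $L^4(Q)$.
\item[(iv)] $\Ei(\varphi_k)-\sigma|\nabla\chi_k|(\Omega)\to0$ and $\E_{\eps_k}(\rho_k,\varphi_k)\to\E(\rho,\chi_1)$ in $L^1(0,T)$.
\item[(v)] For almost every $t$, the restriction of $\nabla\chi_k(t)$ to $\Omega\setminus\mathcal N(\rho(t))$ does not depend on $k$.
\end{itemize}
Moreover, there is $\Lambda_\Omega\ge0$, equal to $0$ if $\Omega$ is convex, for which the following holds. Assume one of the conditions
\begin{itemize}
\item[(a)] $\Haus^{d-1}(\mathcal N(\rho(t)))=0$ for almost every $t$;
\item[(b)] $d\le3$ and $\lambda>\sigma\Lambda_\Omega$.
\end{itemize}
Then $\varphi_k\to\chi_1$ in $L^1(0,T;L^1(\Omega)/\mathbb R)$ and $\Ei(\varphi_k)\to\sigma|\nabla\chi_1|(\Omega)$ in $L^1(0,T)$. If in addition $\lambda|\Omega|\ne1$, then $\varphi_k\to\chi_1$ in $L^4(Q)$.
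\end{theorem}

\begin{corollary}\label{cor}
For all $d\ge2$, $m>1$, $\rho_0\in\K$ and $\chi_0\in BV(\Omega;\{0,1\})$, the Verigin problem has a $BV$ solution with data $(\rho_0,\chi_0)$.
\end{corollary}
\begin{proof}
Let $\eps_k\downarrow0$, and let $\rho_{0,k}=e^{h_k\Delta}\rho_0$ with $h_k\downarrow0$ so slowly that $\rho_{0,k}\le1/\eps_k$. Let $\varphi_{0,k}$ be a recovery sequence for $\chi_0$ as in (T2). For large $k$, the solutions given by Theorem~\ref{theo:existence} satisfy all the hypotheses of Theorem~\ref{theo:sharp}.
\end{proof}

\begin{remark}
The solutions considered in~\cite[Section~3]{KM} satisfy these hypotheses. Their initial data satisfy~\eqref{eq:data} by~\eqref{eq:tail}. Their almost-minimizing property bounds the integral in~\eqref{eq:almost} by $\eps_k$, as one sees by choosing competitors measurably from a countable dense set. The assumption $\rho_k\ge c>0$ implies (a).

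The condition $\lambda|\Omega|\neq1$ cannot be dropped. If $\lambda|\Omega|=1$, then $\rho\equiv\lambda$ and $\bu=0$, together with any measurable function $\varphi=\varphi(t)\in\{0,1\}$ of time alone, form an exactly minimizing solution.
\end{remark}

\subsection{Compactness}\label{sec:slices}
In this subsection and the next, time is frozen. We consider functions $(\rho_k,\varphi_k,\bu_k)$ on $\Omega$ that satisfy \eqref{eq:AC}--\eqref{eq:Darcy} with $\eps=\eps_k\to0$, as well as~\eqref{eq:tail} and
\begin{equation}\label{eq:slice}
\sup_k\Big(\Ei(\varphi_k)+\int\rho_k|\bu_k|^2\Big)<\infty,\quad\rho_k\rightharpoonup\rho\text{ in }L^m(\Omega),\quad\delta_{\eps_k}(\rho_k,\varphi_k)\to0.
\end{equation}
By (T2) and~\eqref{eq:tail}, any subsequence has a further subsequence along which
\begin{equation}\label{eq:sub}
\varphi_k\to\chi\ \text{ in }L^{m'}(\Omega)\text{ and a.e.},\qquad\bv_k:=\sqrt{\rho_k}\,\bu_k\rightharpoonup\bv\ \text{ in }L^2(\Omega),
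\end{equation}
with $\chi\in BV(\Omega;\{0,1\})$. Put $\bu=\bv/\sqrt\rho$ on $\{\rho>0\}$ and $\bu=0$ elsewhere.

\begin{lemma}\label{lem:density}
We have $\rho_k\to\rho$ strongly in $L^m(\Omega)$, and every $\chi$ as in~\eqref{eq:sub} satisfies (A4).
\end{lemma}
\begin{proof}
It suffices to argue along a subsequence as in~\eqref{eq:sub}. Let $w_k=f'(\rho_k)$ and $\theta_k=w_k-\varphi_k$. For $a>0$, $\max\{w_k,a\}$ is a Lipschitz function of $\rho_k^m$. So~\eqref{eq:Darcy} gives
\begin{equation}\label{eq:trunc}
\nabla\max\{w_k,a\}=1_{\{w_k>a\}}(\nabla\varphi_k-\bu_k)\in L^2(\Omega).
\end{equation}

\emph{Step 1 (Convergence almost everywhere).} Let $b\in\mathcal B$ vanish on $(-\infty,2a]$, with $0<a<\frac14$. Let $\zeta\in C_c^1(-a,a)$ equal $1$ near $0$. For $i\in\{0,1\}$ define
\[
\Phi_k^i=b(\theta_k+i)\,\zeta(\varphi_k-i).
\]
This function vanishes on $\{w_k\le a\}$, and is unchanged if $w_k$ is replaced by $\max\{w_k,a\}$. By~\eqref{eq:trunc},
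\begin{equation}\label{eq:Phi}
\nabla\Phi_k^i=-b'(\theta_k+i)\zeta(\varphi_k-i)\rho_k^{-1/2}\,\bv_k+b(\theta_k+i)\zeta'(\varphi_k-i)\nabla\varphi_k.
\end{equation}
The coefficient of $\bv_k$ is bounded, since it vanishes on $\{w_k\le a\}$. As $F$ is bounded away from zero on the support of $\zeta'(\cdot-i)$, the last term is at most
\begin{equation}\label{eq:singular}
C_b\sqrt{2F(\varphi_k)}\,|\nabla\varphi_k|\le C_b\Big(\frac{\eps_k}2|\nabla\varphi_k|^2+\frac1{\eps_k}F(\varphi_k)\Big).
\end{equation}
So $\Phi_k^i$ is bounded in $BV(\Omega)$, and a subsequence converges almost everywhere. On $\{\chi=i\}$ we have $\Phi_k^i-b(w_k)\to0$ almost everywhere. Hence $b(w_k)$ converges almost everywhere in $\Omega$.

Choose $b$ strictly increasing on $[2a,\infty)$, let $a\downarrow0$, and take a diagonal subsequence. Then $w_k$, and with it $\rho_k$, converges almost everywhere. The limit of $\rho_k$ must be $\rho$.

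\emph{Step 2 (Equi-integrability).} Let $a>0$. By Lemma~\ref{lem:elliptic}, $\varphi_k\ge-a/2$ for large $k$, so $w_k>a/2$ on $\{\theta_k>a\}$. By~\eqref{eq:trunc}, the gradient of $(\theta_k-a)_+$ is $-1_{\{\theta_k>a\}}\bu_k$, which is bounded in $L^2(\Omega)$. Thus $(\theta_k-a)_+$ is bounded in $H^1(\Omega)$.

For $z_k=(\theta_k-1)_+$ we have $z_k\le w_k$ and $w_k^{m'-1}=C\rho_k$. Therefore
\[
\int\big|\nabla z_k^{(m'+1)/2}\big|^2\le C\int\rho_k|\bu_k|^2.
\]
As $z_k$ is bounded in $L^{m'}(\Omega)$, it follows that $z_k^{(m'+1)/2}$ is bounded in $H^1(\Omega)$. These bounds give (A4) in the limit. They also show that $z_k$ is bounded in $L^{m'+1}(\Omega)$. By~\eqref{eq:tail}, the functions $\rho_k^m=Cw_k^{m'}\le C(z_k+1+|\varphi_k|)^{m'}$ are then equi-integrable. Vitali's theorem concludes the proof.
\end{proof}

\subsection{Interfacial energy convergence}
\begin{lemma}\label{lem:admissible}
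Along any subsequence as in~\eqref{eq:sub}, $\Ei(\varphi_k)\to\sigma|\nabla\chi|(\Omega)$, and $\chi$ is admissible for $(\rho,\bu)$. The field $\bu$ depends only on $\rho$.
\end{lemma}
\begin{proof}
Let $\eta_k$ be a recovery sequence for an arbitrary $\chi'\in BV(\Omega;\{0,1\})$. By~\eqref{eq:slice}, $\F_{\rho_k}(\varphi_k)\le\F_{\rho_k}(\eta_k)+o(1)$. The coupling terms converge, so (T2) gives
\begin{align*}
\sigma|\nabla\chi|(\Omega)+\int\chi(\lambda-\rho)&\le\liminf\F_{\rho_k}(\varphi_k)\\
&\le\limsup\F_{\rho_k}(\varphi_k)\le\sigma|\nabla\chi'|(\Omega)+\int\chi'(\lambda-\rho).
\end{align*}
This proves (A1), and the choice $\chi'=\chi$ gives the convergence of $\Ei(\varphi_k)$. By Lemma~\ref{lem:density}, $\rho_k^m\to\rho^m$ and $\rho_k\bu_k\rightharpoonup\rho\bu$ in $L^1(\Omega)$. With the last part of (T2), we pass to the limit in~\eqref{eq:stress} and obtain (A2).

Now sum~\eqref{eq:Phi} over $i$, and note that $\Phi_k^0+\Phi_k^1\to b(w)$ in $L^1(\Omega)$. The coefficients of $\bv_k$ converge boundedly almost everywhere, so the first terms converge weakly to $-b'(w)\bu$. By~\eqref{eq:singular} and (T2), the limit of the other terms is dominated by $C_b|\nabla\chi|$. This is (A3).

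Since $|\nabla\chi|$ is singular, (A3) identifies $-b'(w)\bu$ with the absolutely continuous part of $\nabla b(w)$. As $b\in\mathcal B$ is arbitrary, $\rho$ determines $\bu$ on $\{\rho>0\}$.
\end{proof}

\subsection{Convergence to the Verigin problem with phase transition}
\begin{proof}[Proof of Theorem~\ref{theo:sharp}(i)--(iv)]
\emph{Step 1 (Reduction to fixed times).} Let $D_k(t)=\int\rho_k(t)|\bu_k(t)|^2$. By Lemma~\ref{lem:coercive} and the energy inequality, for large $k$,
\begin{equation}\label{eq:uniform}
\operatorname*{ess\,sup}_t\Big(\Ei(\varphi_k)+\int\rho_k^m\Big)+\int_0^TD_k\le C.
\end{equation}
By~\eqref{eq:transport}, the weakly continuous representative of $\rho_k$ satisfies $|\int(\rho_k(t)-\rho_k(s))\eta|\le C\|\nabla\eta\|_\infty|t-s|^{1/2}$. Passing to a subsequence, we may thus assume that $\rho_k(t)\rightharpoonup\rho(t)$ in $L^m(\Omega)$ for every $t$. We may also assume that $\delta_{\eps_k}(\rho_k(t),\varphi_k(t))\to0$ for almost every $t$.

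Call a subsequence \emph{good at $t$} if $D_k(t)$ is bounded along it. For almost every $t$, good subsequences exist by Fatou's lemma, and Lemmas~\ref{lem:density} and~\ref{lem:admissible} apply to each of them. We use the following principle.
\begin{itemize}
\item[$(*)$] Let $g_k$ be measurable on $(0,T)$. If, for almost every $t$, $g_k(t)\to0$ along every subsequence that is good at $t$, then $g_k\to0$ in measure.
\end{itemize}
Indeed, $g_k1_{\{D_k\le L\}}\to0$ almost everywhere, while $|\{D_k>L\}|\le C/L$. Applying $(*)$ to $\|\rho_k(t)-\rho(t)\|_m$, which is bounded, proves (i).

\emph{Step 2 (Velocity).} For almost every $t$, let $\bu(t)$ be the field determined by $\rho(t)$ in Lemma~\ref{lem:admissible}. Fix $\xi\in L^2(\Omega;\mathbb R^d)$ and put
\[
\alpha_k(t)=\int_{\{\rho(t)>0\}}\sqrt{\rho_k(t)}\,\bu_k(t)\cdot\xi,\qquad\alpha(t)=\int\sqrt{\rho(t)}\,\bu(t)\cdot\xi.
\]
Then $\alpha_k(t)\to\alpha(t)$ along all good subsequences. In particular $\alpha(t)=\lim_n\alpha_{k_n(t)}(t)$, where $k_n(t)$ is the first $k\ge n$ with $D_k(t)\le1+\liminf_lD_l(t)$. So $\alpha$ is measurable, and hence so is $\sqrt\rho\,\bu$.

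By $(*)$, $\alpha_k\to\alpha$ in measure. Being bounded in $L^2(0,T)$, $\alpha_k$ also converges weakly there. This proves the second claim in (ii). The first follows because $\sqrt{\rho_k}\to\sqrt\rho$ in $L^{2m}(Q)$. We can now pass to the limit in~\eqref{eq:transport}.

\emph{Step 3 (Phase).} Let $\mathcal S(t)$ be the set of $L^1(\Omega)$-limits of $\varphi_k(t)$ along subsequences that are good at $t$. For almost every $t$, it is nonempty and all its elements are admissible for $(\rho(t),\bu(t))$. Its graph is the measurable set
\[
\bigcup_{L\in\mathbb N}\ \bigcap_{n\in\mathbb N}\ \bigcup_{k\ge n}\Big\{(t,\chi):D_k(t)\le L,\ \|\varphi_k(t)-\chi\|_1<\tfrac1n\Big\}.
\]
By (T3), the function $d_k(t)=\operatorname{dist}_{L^1}(\varphi_k(t),\mathcal S(t))$ is measurable. Again by (T3), there are measurable selections $\chi_k(t)\in\mathcal S(t)$ with $\|\varphi_k(t)-\chi_k(t)\|_1\le d_k(t)+1/k$. They belong to $L^\infty(0,T;BV(\Omega))$ by~\eqref{eq:uniform}. By~\eqref{eq:sub} and $(*)$, $d_k\to0$ in measure. With~\eqref{eq:tail}, this gives $\varphi_k-\chi_k\to0$ in $L^4(Q)\cap L^{m'}(Q)$.

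\emph{Step 4 (Energy).} By (A1), $e(t):=\E(\rho(t),\chi_k(t))$ does not depend on $k$. By Lemmas~\ref{lem:density} and~\ref{lem:admissible}, $\E_{\eps_k}(\rho_k(t),\varphi_k(t))\to e(t)$ along good subsequences. By $(*)$ and~\eqref{eq:uniform}, this convergence holds in $L^1(0,T)$. Subtracting the bulk terms, which we control by Steps 1 and 3, gives (iv).

Finally, along a further subsequence the energies converge for almost every $t$. The energy inequality, \eqref{eq:data} and (ii) then give~\eqref{eq:sharpenergy}, which completes (iii).
\end{proof}

\subsection{Uniqueness of the limiting phase}
\begin{proposition}\label{prop:unique}
Let $\chi_1=\chi_{E_1}$ and $\chi_2=\chi_{E_2}$ be admissible for the same pair $(\rho,\bu)$. Then $\nabla\chi_1=\nabla\chi_2$ on $\Omega\setminus\mathcal N(\rho)$. If $d\le3$ and $\lambda>\sigma\Lambda_\Omega$, then $\nabla\chi_1=\nabla\chi_2$ on all of $\Omega$.
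\end{proposition}
\begin{proof}
\emph{Step 1 (Outside the vacuum).} Let $\chi_E$ be admissible. We apply the fine properties of $BV$ functions~\cite[Chapter~3]{AFP} to $b_n(w)$, where $b_n\in\mathcal B$ is strictly increasing on $[1/n,\infty)$. By (A3), $w$ has an approximate limit in $[0,\infty]$ at $\Haus^{d-1}$-almost every point outside $\partial^*E$. At $\Haus^{d-1}$-almost every point of $\partial^*E$, it has one-sided approximate limits $w^{\rm in}$ and $w^{\rm out}$. By (A4), these are finite and
\[
w^{\rm out}=(w^{\rm in}-1)_+.
\]
So either the point lies in $\mathcal N(\rho)$, or $w^{\rm in}>w^{\rm out}$. Up to a null set, $\partial^*E\setminus\mathcal N(\rho)$ is therefore the jump set of $w$, and $\nu$ points towards the smaller value. This description does not involve $E$, which proves the first claim.

\emph{Step 2 (Regularity).} From now on let $d\le3$. By (A4) and $H^1\subset L^6$, we have $\rho\in L^s(\Omega)$ with $s=3(2m-1)>d$. Let $\chi_E$ be any minimizer of $\E(\rho,\cdot)$. In balls of radius $r$, it minimizes the relative perimeter up to the error $\sigma^{-1}\int_{\Omega\cap B_r}|\rho-\lambda|\le Cr^{d-d/s}$. So (T4) applies in the interior.

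Near $\partial\Omega$, pass to Fermi coordinates and reflect $E$ and the metric evenly. The reflected metric is Lipschitz. The reflected set is again an almost-minimizer, because it has no perimeter on the mirror and both halves of a competitor are competitors for $E$. By (T4) and symmetry, $\overline{\partial^*E\cap\Omega}$ is a compact $C^{1,\alpha}$ hypersurface that meets $\partial\Omega$ orthogonally. Denote by $\Gamma_i$ this hypersurface for $E_i$.

We have the inequality of measures $|\nabla\chi_{E_1\cap E_2}|+|\nabla\chi_{E_1\cup E_2}|\le|\nabla\chi_1|+|\nabla\chi_2|$. By (A1), equality holds, and $E_1\cap E_2$ and $E_1\cup E_2$ are minimizers as well.

Let $x\in\Gamma_1\cap\Gamma_2$. If $\nu_1(x)\ne\pm\nu_2(x)$, the blow-up of $E_1\cap E_2$ at $x$ is a wedge, which contradicts its regularity. If $\nu_1(x)=-\nu_2(x)$, then $E_1\cap E_2$ and $E_1\cup E_2$ have densities $0$ and $1$ at $x$ relative to $\Omega$. They then have no boundary near $x$, which contradicts the equality of measures. Hence $\nu_1=\nu_2$ on $\Gamma_1\cap\Gamma_2$.

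\emph{Step 3 ($\Gamma_1\cap\Gamma_2$ is open in $\Gamma_1$).} Subtract the two identities (A2), with $\xi$ supported away from $\Gamma_2$. The terms containing $\rho$ cancel. Thus $\Gamma_1\setminus\Gamma_2$ has constant mean curvature $H=-\lambda/\sigma$, and by elliptic regularity it is smooth up to $\partial\Omega$. The same holds for $\Gamma_2\setminus\Gamma_1$.

Near an interior point of $\Gamma_1\cap\Gamma_2$, write $E_i$ as the subgraph of a function $g_i\in C^{1,\alpha}$ on a ball, and let $g=g_1-g_2$. By Step 2, $\nabla g=0$ on $\{g=0\}$. On $\{g\ne0\}$, both $g_i$ solve the same mean curvature equation. So there $\div(\mathsf a\nabla g)=0$, with a uniformly elliptic matrix $\mathsf a$ that is H\"older continuous on the whole ball. If $g\not\equiv0$, some ball contained in $\{g\neq0\}$ touches $\{g=0\}$. By (T5), $\nabla g\ne0$ at the touching point, a contradiction. Hence $g\equiv0$.

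Near a point $x\in\Gamma_1\cap\Gamma_2\cap\partial\Omega$, use graphs over a half-ball in Fermi coordinates. By the interior case, either $g\equiv0$ or $g$ has no zero in the open half-ball. In the second case, both $g_i$ solve the same smooth quasilinear equation with the orthogonality condition, and are smooth up to the flat boundary. The classical Hopf lemma then gives $\nu_1(x)\neq\nu_2(x)$, which is impossible.

\emph{Step 4 (Instability).} Suppose that $\Sigma=\Gamma_1\setminus\Gamma_2$ is not empty. By Step 3, it is a smooth compact free boundary hypersurface at positive distance from $\Gamma_1\setminus\Sigma$. Let $E^t$ be the image of $E_1$ under the flow of a smooth tangential field that equals $\nu_1$ on $\Sigma$ and vanishes near $\Gamma_1\setminus\Sigma$. For small $t>0$ we have $E^t\supset E_1$, and hence $\int_{E^t}\rho\ge\int_{E_1}\rho$. So by (A1), the function
\[
P(t)=\sigma|\nabla\chi_{E^t}|(\Omega)+\lambda|E^t|
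\]
satisfies $P(t)\ge P(0)$. On the other hand $P'(0)=0$, and the second variation formula~\cite{RV} gives
\[
P''(0)=-\sigma\int_\Sigma|\mathrm{II}_\Sigma|^2-\sigma\int_{\partial\Sigma}\mathrm{II}_{\partial\Omega}(\nu_1,\nu_1).
\]
Let $\kappa\ge0$ be the least constant with $\mathrm{II}_{\partial\Omega}\ge-\kappa$, so that $\kappa=0$ for convex $\Omega$. The divergence theorem on $\Sigma$, applied to a smooth extension of $\nu_\Omega$, gives $\Haus^{d-2}(\partial\Sigma)\le C_\Omega(1+|H|)\Haus^{d-1}(\Sigma)$. Therefore
\[
P''(0)\le\sigma\Haus^{d-1}(\Sigma)\Big(\kappa C_\Omega(1+|H|)-\frac{H^2}{d-1}\Big).
\]
Define $\Lambda_\Omega$ as the largest root of $\Lambda^2=(d-1)\kappa C_\Omega(1+\Lambda)$. Since $|H|=\lambda/\sigma>\Lambda_\Omega$, we get $P''(0)<0$, a contradiction. By symmetry $\Gamma_1=\Gamma_2$, and the normals agree by Step 2.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{theo:sharp}]
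Item (v) is the first claim of Proposition~\ref{prop:unique}. Under (a) or (b), the proposition shows that $\chi_k(t)-\chi_1(t)$ is constant in $\Omega$ for almost every $t$. If this constant is not zero, then both $\chi\equiv0$ and $\chi\equiv1$ minimize $\E(\rho(t),\cdot)$, which forces $\lambda|\Omega|=1$. The remaining assertions now follow from (iii) and (iv).
\end{proof}

\appendix
\section{Technical tools}\label{app}

\noindent\textbf{(T1) Chain rule} \cite[Lemme~3.3]{Brezis}. Let $\Psi$ be proper, convex and lower semicontinuous on $\mathbb H$. Let $\rho\in H^1(a,b;\mathbb H)$ and $g\in L^2(a,b;H^1(\Omega))$, with $g(t)\in\partial\Psi(\rho(t))$ almost everywhere. Then $\Psi\circ\rho$ is absolutely continuous on $[a,b]$, with derivative $\langle\partial_t\rho,g\rangle$. We apply this to $\J$, and to $\int\rho^{m+1}$ and $\int f_\delta(\rho)$, the last two being set to $+\infty$ outside a set $\{\rho\ge0,\ \|\rho\|_p\le C\}$.

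\smallskip
\noindent\textbf{(T2) The Modica--Mortola functional} \cite{Modica,Sternberg,LM}. Let $\eps_k\to0$. If $\Ei(\varphi_k)$ is bounded, a subsequence converges in $L^1(\Omega)$ to some $\chi\in BV(\Omega;\{0,1\})$, and $\sigma|\nabla\chi|(\Omega)\le\liminf\Ei(\varphi_k)$. Every such $\chi$ has a recovery sequence, that is, $\eta_k\in H^1(\Omega;[0,1])$ with $\eta_k\to\chi$ in $L^1(\Omega)$ and $\Ei(\eta_k)\to\sigma|\nabla\chi|(\Omega)$. If $\varphi_k\to\chi$ in $L^1(\Omega)$ and $\Ei(\varphi_k)\to\sigma|\nabla\chi|(\Omega)$, then, in duality with $C(\overline\Omega)$,
\[
\frac{\eps_k}2|\nabla\varphi_k|^2+\frac{F(\varphi_k)}{\eps_k}\rightharpoonup\sigma|\nabla\chi|,\qquad\mathbb T_{\eps_k}\rightharpoonup\sigma(\operatorname{Id}-\nu\otimes\nu)|\nabla\chi|.
\]

\smallskip
\noindent\textbf{(T3) Measurable selection} \cite[Theorems~III.22 and~III.23]{CV}. Let $X$ be a separable Banach space, and let $S\subset(0,T)\times X$ be Lebesgue$\,\otimes\,$Borel measurable. Then the projection of $S$ onto $(0,T)$ is Lebesgue measurable, and $S$ has a measurable selection on this projection.

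\smallskip
\noindent\textbf{(T4) Regularity} \cite[Theorem~1.1]{Simmons}. Let $U\subset\mathbb R^d$ be open, $2\le d\le7$ and $0<\alpha<1$. Let $\mathsf A$ be a uniformly elliptic $C^{0,\alpha}$ matrix field. Suppose that, with respect to compact perturbations in small balls $B_r\subset U$, the set $E$ minimizes $\int_{\partial^*E\cap B_r}(\mathsf A\nu\cdot\nu)^{1/2}\,\mathrm d\Haus^{d-1}$ up to an error $Cr^{d-1+\alpha}$. Then $\overline{\partial^*E}\cap U$ is a $C^{1,\alpha/4}$ hypersurface.

\smallskip
\noindent\textbf{(T5) Boundary point lemma} (\cite[Lemma~7]{FG}; see also~\cite{AN}). Let $B$ be a ball, and let $\mathsf a$ be uniformly elliptic and H\"older continuous on $\overline B$. Let $g\in C^1(\overline B)$ be a weak solution of $\div(\mathsf a\nabla g)=0$ that is positive in $B$. If $g(x)=0$ at some $x\in\partial B$, then $\nabla g(x)\ne0$.

\begin{thebibliography}{99}
\bibitem{AFP} L.~Ambrosio, N.~Fusco, D.~Pallara, \emph{Functions of bounded variation and free discontinuity problems}, Oxford University Press, 2000.
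\bibitem{AN} D.~E.~Apushkinskaya, A.~I.~Nazarov, On the boundary point principle for divergence-type equations, arXiv:1802.09636.
\bibitem{Brezis} H.~Br\'ezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, 1973.
\bibitem{CV} C.~Castaing, M.~Valadier, \emph{Convex analysis and measurable multifunctions}, Lecture Notes in Math.~580, Springer, 1977.
\bibitem{FG} R.~Finn, D.~Gilbarg, Asymptotic behavior and uniqueness of plane subsonic flows, \emph{Comm. Pure Appl. Math.} 10 (1957), 23--63.
\bibitem{KroemerLaux} M.~Kroemer, T.~Laux, The Hele--Shaw flow as the sharp interface limit of the Cahn--Hilliard equation with disparate mobilities, \emph{Comm. Partial Differential Equations} 47 (2022), 2444--2486.
\bibitem{KLM} A.~Kubin, T.~Laux, A.~Marveggio, The Verigin problem with phase transition as a Wasserstein flow, arXiv:2601.20001.
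\bibitem{KM} A.~Kubin, A.~Marveggio, A phase-field model for the Verigin problem: weak solutions and sharp-interface limit, arXiv preprint, September 2026.
\bibitem{LSU} O.~A.~Ladyzhenskaya, V.~A.~Solonnikov, N.~N.~Ural'tseva, \emph{Linear and quasilinear equations of parabolic type}, Amer. Math. Soc., 1968.
\bibitem{Luckhaus} S.~Luckhaus, Solutions for the two-phase Stefan problem with the Gibbs--Thomson law for the melting temperature, \emph{European J. Appl. Math.} 1 (1990), 101--111.
\bibitem{LM} S.~Luckhaus, L.~Modica, The Gibbs--Thompson relation within the gradient theory of phase transitions, \emph{Arch. Rational Mech. Anal.} 107 (1989), 71--83.
\bibitem{LuckStur} S.~Luckhaus, T.~Sturzenhecker, Implicit time discretization for the mean curvature flow equation, \emph{Calc. Var. Partial Differential Equations} 3 (1995), 253--271.
\bibitem{Mellet} A.~Mellet, Hele-Shaw flow as a singular limit of a Keller--Segel system with nonlinear diffusion, arXiv:2305.04742.
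\bibitem{Modica} L.~Modica, The gradient theory of phase transitions and the minimal interface criterion, \emph{Arch. Rational Mech. Anal.} 98 (1987), 123--142.
\bibitem{PS} P.~I.~Plotnikov, V.~N.~Starovoitov, The Stefan problem with surface tension as a limit of the phase field model, \emph{Differential Equations} 29 (1993), 395--404.
\bibitem{PrussSim} J.~Pr\"uss, G.~Simonett, The Verigin problem with and without phase transition, \emph{Interfaces Free Bound.} 20 (2018), 107--128.
\bibitem{RV} A.~Ros, E.~Vergasta, Stability for hypersurfaces of constant mean curvature with free boundary, \emph{Geom. Dedicata} 56 (1995), 19--33.
\bibitem{RS} R.~Rossi, G.~Savar\'e, Gradient flows of non convex functionals in Hilbert spaces and applications, \emph{ESAIM Control Optim. Calc. Var.} 12 (2006), 564--614.
\bibitem{Schaetzle} R.~Sch\"atzle, The quasistationary phase field equations with Neumann boundary conditions, \emph{J. Differential Equations} 162 (2000), 473--503.
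\bibitem{Simmons} D.~A.~Simmons, Regularity of almost-minimizers of H\"older-coefficient surface energies, arXiv:2008.06150.
\bibitem{Sternberg} P.~Sternberg, The effect of a singular perturbation on nonconvex variational problems, \emph{Arch. Rational Mech. Anal.} 101 (1988), 209--260.
\end{thebibliography}

\end{document}
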